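\documentstyle[aps,prl]{revtex}

\begin{document}

\draft

\title{Critical temperature of a finite trapped Bose gas to second order in the scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

{\it We calculate the shift of the critical temperature of $N$ harmonically trapped bosons to second order in the scattering length $a$, keeping both the fluctuations beyond mean field and the discreteness of the levels. The transition is placed where the most probable occupation of the oscillator ground state departs from zero. The $a^2\ln a$ term of an infinitely wide trap is replaced by $a^2\ln N$, and the accompanying constant needs no non-perturbative input. For a spherical trap with oscillator length $a_{HO}$, the second order contribution to $\delta T_c/T_c^0$ is $(a/a_{HO})^2N^{1/3}(1.144\ln N-1.401+1.02N^{-1/6})$. For any anisotropy the constant is reduced to quadratures. The expansion parameter is $N^{1/3}a/a_{HO}$, and a scaling law in this variable connects our result with the wide trap limit.}

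\end{abstract}

\narrowtext

Measurements of the critical temperature of trapped atomic gases have become a sensitive test of the theory of Bose-Einstein condensation. After the early determinations in rubidium \cite{RB}, the Cambridge group compared samples with different scattering lengths and resolved a contribution to the shift quadratic in $a$ \cite{CAM}. Such experiments use a finite number of atoms, while the complete second order theory is known only for an infinitely wide trap \cite{AT}. Finite interacting clouds have been studied numerically, with mean field \cite{MF} and classical field \cite{DB} methods. It has also been suggested that terms depending on both $N$ and $a$ could affect the measured quadratic coefficient \cite{CAS}. To our knowledge, however, the second order shift has not been derived at finite $N$.

Consider a harmonic trap whose three frequencies have geometric mean $\omega$ and arithmetic mean $\bar\omega$, and let $a_{HO}=(\hbar/m\omega)^{1/2}$. The shift from the ideal gas value $k_BT_c^0=\hbar\omega(N/\zeta(3))^{1/3}$ was obtained by Giorgini, Pitaevskii and Stringari \cite{GPS} in the form
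\begin{equation}
\frac{\delta T_c}{T_c^0}\simeq-0.73\,\frac{\bar\omega}{\omega}N^{-1/3}-1.33\,\frac{a}{a_{HO}}N^{1/6},
\label{gps}
\end{equation}
where the first term is the finite size shift of the ideal gas \cite{IG}. It is convenient to introduce the variables
\begin{equation}
x=\frac{a}{\lambda_T},\qquad \epsilon=\frac{\hbar\omega}{k_BT},\qquad s=\frac{x}{\sqrt\epsilon},
\end{equation}
with $\lambda_T=\hbar(2\pi/mk_BT)^{1/2}$. Their values at $T_c^0$ will carry the index $0$, so that $s_0=0.375\,N^{1/3}a/a_{HO}$. Arnold and Tom\'a\v{s}ik \cite{AT}, using lattice data for the critical $O(2)$ field theory, found
\begin{equation}
\frac{\delta T_c}{T_c^0}\simeq-3.426\,x_0-(45.86\ln x_0+155.0)\,x_0^2 .
\label{at}
\end{equation}
This result takes $N\to\infty$ at fixed $x$, that is $s\to\infty$. It cannot describe the limit $a\to0$ in a given trap, because the length $\lambda_T^2/a$ which cuts off the logarithm then exceeds $a_{HO}$.

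In this Letter we obtain the complete second order shift for a finite trap, Eqs.~(\ref{scal}), (\ref{Phi}) and (\ref{final}) below. We first derive the chemical potential at the transition, which contains all the effects of the discrete spectrum needed for the constant under the logarithm. We then relate it to $N$. The method is diagrammatic perturbation theory for a zero range repulsive force, combined with an asymptotic expansion for $\epsilon\ll1$. Error terms are given up to logarithms.

A finite system requires a definition of $T_c$. Let $P(n)$ be the canonical probability that $n$ atoms occupy the oscillator ground state $\varphi_0$, of energy $E_0=3\hbar\bar\omega/2$. We take
\begin{equation}
P(1)=P(0)\qquad {\rm at}\quad T=T_c .
\label{crit}
\end{equation}
At this point the free energy, as a function of $n$, starts to develop a minimum away from the origin. The criterion was applied to the uniform gas, at first order, by Wilkens, Illuminati and Kr\"amer \cite{WIK}. Mueller, Baym and Holzmann \cite{MBH} showed that its expansion in a box of side $L$ is controlled by $aL/\lambda_T^2$, the analogue of our $s$.

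We use units $k_BT=\lambda_T=1$, in which the coupling constant is $g=4\pi\hbar^2a/m=2x$ and $a_{HO}=(2\pi\epsilon)^{-1/2}$. Let $\hat n$ be the occupation of $\varphi_0$ and define
\begin{equation}
\Xi(y)={\rm Tr}\,[\,y^{\hat n}e^{-(\hat H-\mu\hat N)}\,]=\sum_n\Xi_n\,y^n .
\end{equation}
The probabilities $P(n)$ are proportional to $\int d\mu\,e^{-N\mu}\Xi_n$, taken along the imaginary direction. The saddle point for $n=0$ has width $\epsilon^{3/2}$, while the ratio $R=\Xi_1/\Xi_0$ varies on a scale not smaller than $\epsilon$. Equation (\ref{crit}) therefore becomes
\begin{equation}
R(\mu)=1,\qquad N=\partial\ln\Xi_0/\partial\mu ,
\label{two}
\end{equation}
with an error in $\mu$ of order $\epsilon^3R''$, which is below the accuracy of our calculation.

We take $\hat H_0-E_0\hat N$ as the unperturbed Hamiltonian, and treat the interaction and the term $-(\mu-E_0)\hat N$ as perturbations. The weight $y^{\hat n}e^{-(\hat H_0-E_0\hat N)}$ is Gaussian, with ground state occupation $y/(1-y)$, so Wick's theorem applies. At $y=0$ the propagator between $1=({\bf r},\tau)$ and $2=({\bf r}',\tau')$ is
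\begin{equation}
G(1,2)=\sum_{l+\tau-\tau'>0}\tilde K_{l+\tau-\tau'}({\bf r},{\bf r}')+\Theta(\tau-\tau')\varphi_0({\bf r})\varphi_0({\bf r}'),
\label{G}
\end{equation}
where $l$ is an integer, $0<\tau,\tau'<1$ and $\tilde K_\tau=K_\tau-\varphi_0\varphi_0$. The kernel $K_\tau$ of $e^{-\tau(\hat H_0-E_0)}$ is given by Mehler's formula
\begin{equation}
K_\tau=\varphi_0({\bf r})\varphi_0({\bf r}')\prod\frac{1}{\sqrt{1-q^2}}\exp\frac{2q\xi\xi'-q^2(\xi^2+\xi'^2)}{1-q^2}.
\label{meh}
\end{equation}
Here and below $\prod$ runs over the three axes, whose index we omit. For the axis $i$, $\xi$ is the coordinate in units of its oscillator length and $q=\exp(-t\omega_i/\omega)$, with $t=\epsilon\tau$.

The first order tadpole and the chemical potential combine into the potential
\begin{equation}
U({\bf r})=4x\,n_T({\bf r})-(\mu-E_0),\qquad n_T({\bf r})=\sum_{l\geq1}\tilde K_l({\bf r},{\bf r}).
\end{equation}
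Since $R=\partial_y\ln\Xi$ at $y=0$, the corrections to $R=1$ are obtained by replacing one line of each connected vacuum diagram by $\varphi_0\varphi_0$. Through second order this gives
\begin{eqnarray}
R&=&1-\langle U\rangle+\int d1\,d2\,\Big\{\varphi_0(1)U(1)G(1,2)U(2)\varphi_0(2)\nonumber\\
&&+\,4x\,\varphi_0^2(1)G(1,2)G(2,1)U(2)\nonumber\\
&&+\,8x^2\varphi_0(1)G(1,2)^2G(2,1)\varphi_0(2)\Big\},
\label{R}
\end{eqnarray}
where $\langle\cdot\rangle$ is the average with weight $\varphi_0^2$. The three integrals describe the distortion of the condensate orbital, the response of the thermal cloud, and the collisions neglected in mean field theory. The last one contains the usual $\tau^{-3/2}$ divergence of a contact force. Taking its finite part identifies $a$ with the physical scattering length.

The condition $R=1$ gives $\langle U\rangle=O(x^2)$, so we can put $U=4x(n_T-\langle n_T\rangle)$ in the integrals. We find
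\begin{equation}
\mu=E_0+4x\langle n_T\rangle-16x^2(A+B)-8x^2I ,
\label{mu1}
\end{equation}
where $A$, $B$ and $I$ come from the three integrals in the order written. The $\Theta$ term of Eq.~(\ref{G}) contributes $\langle U\rangle^2/2$ to the first integral, which is of fourth order. In $B$ and $I$ it replaces a sum over $O(1/\epsilon)$ values of $l$ by a single term, and contributes $O(\epsilon)$.

With Eq.~(\ref{meh}) the space integrals are Gaussian and factorize along the axes. We attach a time $t_1$, $t_2$ or $t_3$ to each kernel and write $u=1-q$. Let ${\cal S}$ be the operation which subtracts from a function its value at $t_r=\infty$, successively for each line $r$. It turns every $K$ into $\tilde K$. The result is
\begin{eqnarray}
\langle n_T\rangle&=&\epsilon^{3/2}\sum_{l\geq1}{\cal S}\prod u^{-1/2},\label{nT}\\
A&=&\epsilon^3\sum_{l_1,l_2\geq1}\int_0^\infty d\tau\,{\cal S}\prod\Big[u_1u_2\Big(1-\frac{q_3^2u_1u_2}{4}\Big)\Big]^{-1/2},\label{A}\\
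B&=&\epsilon^3\sum_{l_1\geq0;\,l_2,l_3\geq1}\int_0^1d\tau\,{\cal S}\Big\{\prod\Big[u_3(1-q_1q_2)-\frac{u_3^2(q_1-q_2)^2}{4}\Big]^{-1/2}\nonumber\\
&&\qquad\qquad-\prod\,[u_3(1-q_1q_2)]^{-1/2}\Big\},\label{B}\\
I&=&\epsilon^3\sum_{l_1,l_2\geq0;\,l_3\geq1}\int_0^1d\tau\,{\cal S}\prod(1-p^2)^{-1/2},\label{I}
\end{eqnarray}
with
\begin{equation}
p=(q_1+q_2+q_3-q_1q_2q_3)/2 .
\end{equation}
The times are $t=\epsilon l$ in Eq.~(\ref{nT}), $\epsilon(l_1,l_2,\tau)$ in Eq.~(\ref{A}), $\epsilon(l_1+\tau,l_2-\tau,l_3)$ in Eq.~(\ref{B}) and $\epsilon(l_1+\tau,l_2+\tau,l_3-\tau)$ in Eq.~(\ref{I}).

These expressions are Riemann sums, which we expand with the generalized Euler-Maclaurin formula \cite{NAV}. If $f(t)$ decays exponentially and has the expansion $\sum_\beta f_\beta t^\beta$ near the origin, with $\beta\neq-1$, then
\begin{equation}
\epsilon\sum_{l\geq1}f(\epsilon l)\sim{\rm f.p.}\!\int_0^\infty f\,dt+\sum_\beta f_\beta\,\zeta(-\beta)\,\epsilon^{1+\beta},
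\label{em}
\end{equation}
where f.p. denotes the finite part. For Eq.~(\ref{nT}) it yields
\begin{eqnarray}
\langle n_T\rangle&=&\zeta(3/2)+b\sqrt\epsilon+\frac{3\bar\omega}{4\omega}\zeta(1/2)\,\epsilon+O(\epsilon^{3/2}),\nonumber\\
b&=&{\rm f.p.}\!\int_0^\infty dt\,{\cal S}\prod u^{-1/2}.
\label{b}
\end{eqnarray}
The subtractions in $A$ and $B$ leave only integrable inverse square root singularities. Hence $A=A_0+O(\sqrt\epsilon)$ and $B=B_0+O(\sqrt\epsilon)$, where $A_0$ and $B_0$ are the integrals of the same functions over $t_1,t_2,t_3>0$.

The collision term requires more care. Since $2(1-p)=u_1u_2+u_1u_3+u_2u_3-u_1u_2u_3$, its integrand behaves near the origin as $Q^{-3/2}$, with $Q=t_1t_2+t_1t_3+t_2t_3$, for any anisotropy. The corresponding integral diverges logarithmically. In Eq.~(\ref{I}) the quantities $j=(t_1+t_3)/\epsilon$ and $k=(t_2+t_3)/\epsilon$ are positive integers. At fixed $j$ and $k$, the variable $v=t_3/\epsilon$ covers the whole interval from $0$ to $\min(j,k)$, and $Q=\epsilon^2(jk-v^2)$. For $j>k$ one has
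\begin{equation}
\int_0^k\frac{dv}{(jk-v^2)^{3/2}}=\frac{1}{j\sqrt{k(j-k)}},
\end{equation}
while for $j=k$ the finite part vanishes. Let $t_*=\max(t_1,t_2)+t_3$ and $\sigma_j=\sum_{k=1}^{j-1}[k(j-k)]^{-1/2}=\pi+2\zeta(1/2)j^{-1/2}+O(j^{-3/2})$. The function $Q^{-3/2}\Theta(1-t_*)$ then contributes to $I$ the amount
\begin{equation}
2\sum_{j<1/\epsilon}\frac{\sigma_j}{j}=2\pi\Big(\ln\frac1\epsilon+\gamma+4K_1\Big)-8\zeta(1/2)\sqrt\epsilon+O(\epsilon).
\label{log}
\end{equation}
Here $\gamma$ is Euler's constant, and $K_1=\sum_j(\sigma_j-\pi)/4\pi j=-0.630568$ is a constant already met in the uniform gas \cite{AMT}. What remains is integrable, and its sum tends to
\begin{equation}
C=\int d^3t\,\Big[{\cal S}\prod(1-p^2)^{-1/2}-Q^{-3/2}\Theta(1-t_*)\Big].
\label{C}
\end{equation}

The leading correction to this last sum comes from the regions where two of the times are small, say $t_1$ and $t_3$. There the singular part of the integrand of Eq.~(\ref{I}) is $(t_1+t_3)^{-3/2}{\cal S}\prod u_2^{-1/2}$. After the integration over $v$ one is left with inverse square root singularities along four edges: $j=0$, $k=0$ and the two sides of $j=k$. By Eq.~(\ref{em}) each edge adds $\zeta(1/2)(b+2)\sqrt\epsilon$, the $2$ being due to the subtracted term. Together with Eq.~(\ref{log}) this gives
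\begin{equation}
I=2\pi\Big(\ln\frac1\epsilon+\gamma+4K_1\Big)+C+4\zeta(1/2)\,b\sqrt\epsilon+O(\epsilon).
\label{I2}
\end{equation}
The term in $\sqrt\epsilon$ provides a check. In Eq.~(\ref{mu1}) it multiplies the first order term $4bx\sqrt\epsilon$ by $1-8\zeta(1/2)x$. This is the exchange and particle-particle part of the vertex renormalization $1-12\zeta(1/2)x$ found in Ref.~\cite{AMT} by dimensional regularization.

For a spherical trap the integrals can be carried further. Let $H_\nu=\gamma+\psi(\nu+1)$ be the harmonic numbers, so that $\int dt\,{\cal S}u^\nu=-H_\nu$. We put $h_k=-H_{k-3/2}$ and $d_k=(3/2)_k/4^kk!$, where $(z)_k=z(z+1)\cdots(z+k-1)$. In particular $b=h_0=2\ln2-2$ and $h_1=2\ln2$. The binomial expansion of Eqs.~(\ref{A}) and (\ref{B}) gives the geometrically convergent series
\begin{eqnarray}
A_0&=&\sum_{k\geq1}\frac{d_kh_k^2}{2k}=0.36034+0.01103+0.00934+\dots=0.3855,\nonumber\\
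B_0&=&\sum_{k\geq1}d_kh_kM_k=-0.67344+0.05753+0.02748+\dots=-0.5766,
\label{AB}
\end{eqnarray}
where
\begin{eqnarray}
M_k&=&\int dt_1dt_2\,{\cal S}\,\frac{(q_1-q_2)^{2k}}{(1-q_1q_2)^{k+3/2}}\nonumber\\
&=&\sum_{n\geq1}\frac{(k+3/2)_n\,(2k)!}{n(n+k)(n+2k)!}-\frac1k\Big(H_{2k}+\frac1{2k}\Big).
\end{eqnarray}
The second line follows by expanding in $q_1$ and $q_2$. One finds $M_1=-5/6-(2/3)\ln2$, and $-0.7999$, $-0.6280$, $-0.5286$, $-0.461$ for $k=2,\dots,5$. Only the terms with $k=1$ have a $t^{-1/2}$ singularity, and for them Eq.~(\ref{em}) replaces $h_1$ by $h_1+\zeta(1/2)\sqrt\epsilon$. Therefore
\begin{equation}
A+B=A_0+B_0+\frac38(h_1+M_1)\,\zeta(1/2)\sqrt\epsilon+O(\epsilon).
\end{equation}

To evaluate $C$ we use the identity
\begin{equation}
\Big[q_1\partial_{q_1}+q_2\partial_{q_2}+\frac{1+q_1q_2}{1-q_1q_2}\,q_3\partial_{q_3}\Big]p=p .
\end{equation}
It shows that any function $f(p)=pF'(p)$ is a divergence with respect to the measure $d^3t=dq_1dq_2dq_3/q_1q_2q_3$. Collecting the boundary terms and using the symmetry of $p$, we obtain
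\begin{equation}
\int d^3t\,{\cal S}f=3\int dt_1dt_2\,{\cal S}\chi+2\int_0^1\frac{dq_1dq_2}{1-q_1q_2}\,\chi ,
\label{id}
\end{equation}
where $\chi=F(1-u_1u_2/2)-F((q_1+q_2)/2)$. For example, both sides equal $-23/8$ if $f=4p^2$. In our case $f=(1-p^2)^{-3/2}-1$ and, with $p=\cos\theta$,
\begin{equation}
F=\frac1{\sin\theta}-1-\ln\frac{1+\sin\theta}{2}.
\end{equation}
We cut off the divergence by setting $f=0$ for $\theta<\eta$, which makes $F$ constant there, and let $\eta\to0$.

The first integral on the right of Eq.~(\ref{id}) is finite, and equals $Y_1-Y_2$ with
\begin{eqnarray}
Y_1&=&\sum_\nu F_\nu H_\nu^2=1.98542,\nonumber\\
Y_2&=&2\int_0^1\frac{dc}{c}F(c/2)\ln c-2\int_1^2\frac{dc}{c}F(c/2)\ln(c-1)=0.61202 .
\end{eqnarray}
Here $F(1-w/2)=\sum_\nu F_\nu w^\nu$, with $\nu=-1/2,0,1/2,\dots$, a series which converges for $w<2$. The expression for $Y_2$ is verified on the powers of $q_1+q_2$.

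In the second integral of Eq.~(\ref{id}), the integration at fixed argument of $F$ gives an arctangent. The two terms of $\chi$ acquire the weights $(\pi-3\theta)d\theta$ on $(0,\pi/3)$ and $2\min(\theta,\pi-2\theta)d\theta$ on $(0,\pi/2)$. This integral is then
\begin{equation}
\int_0^{\pi/3}(\pi-5\theta)F\,d\theta-\int_{\pi/3}^{\pi/2}(2\pi-4\theta)F\,d\theta=\pi\ln\frac1\eta+\pi+J ,
\end{equation}
where the term $\pi$ comes from $\theta<\eta$ and
\begin{equation}
J=\pi\ln2+8\,{\rm Cl}_2(\pi/2)-15\,{\rm Cl}_2(\pi/3)+0.43720=-5.28161 .
\end{equation}
Here ${\rm Cl}_2$ is Clausen's function, and $0.43720$ is the contribution of $-\ln(1+\sin\theta)$.

Finally, Eq.~(\ref{C}) corresponds to the cutoff $t_*>\eta$ rather than $\theta\simeq\sqrt Q>\eta$. The change of cutoff adds
\begin{equation}
-\int_0^1dk\int_0^kdv\,\frac{\ln(k-v^2)}{(k-v^2)^{3/2}}=2\pi(3\ln2-1),
\end{equation}
and we arrive at
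\begin{equation}
C=6\pi\ln2+2J+3(Y_1-Y_2)=6.6225 .
\end{equation}

We can now write the chemical potential at the transition. With $\tilde\mu=\mu-4\zeta(3/2)x$, Eq.~(\ref{mu1}) becomes
\begin{eqnarray}
\tilde\mu&=&\frac{3\bar\omega}{2\omega}\,\epsilon\,[1+2\zeta(1/2)x]+4b\,x\sqrt\epsilon\nonumber\\
&&+\,x^2\,[16\pi\ln\epsilon+\Phi_2+\Phi_2'\sqrt\epsilon\,],
\label{mu2}
\end{eqnarray}
where, for any harmonic trap,
\begin{equation}
\Phi_2=-16(A_0+B_0)-8C-16\pi(\gamma+4K_1).
\label{Phi2}
\end{equation}
In the spherical case $\Phi_2=47.85$ and $\Phi_2'=(69-72\ln2)\,\zeta(1/2)=-27.88$.

It remains to impose the second of Eqs.~(\ref{two}). For this purpose we count the contribution of the lowest levels, corresponding to times $t\sim1$. In that region a propagator is of order $\sqrt\epsilon$, and an integrated vertex is of order $x\epsilon^{-3/2}$. A vacuum diagram with $k$ vertices is thus of order $s^k$. It contributes $\epsilon s^k$ to $\tilde\mu$, but only $\epsilon^2s^k$ to $\epsilon^3N$. Outside this region the local density approximation holds with relative corrections $O(\epsilon^2)$. We can therefore use that approximation for $N$, provided the coefficients of its expansion converge, as they do below.

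Let $D(w)=\zeta(3/2)-g_{3/2}(e^{-w})$, where $g_{3/2}(z)=\sum_nz^n/n^{3/2}$. In the Hartree-Fock approximation the density equals $g_{3/2}(e^{-w})$ where the external potential equals $\tilde\mu+w+4xD(w)$. The only other second order term in the pressure is \cite{HYL,AT}
\begin{equation}
8x^2\sum_{i,j,k\geq1}\frac{z^{i+j+k}}{(i+k)(j+k)\sqrt{ijk}},
\end{equation}
where $z$ is the local fugacity. Integrating the density over the trap we obtain
\begin{equation}
\epsilon^3N=\frac{4}{3\sqrt\pi}\int_0^\infty dw\,D'\,(\tilde\mu+w+4xD)^{3/2}+8x^2W ,
\end{equation}
with $W=\sum_{i,j,k}[(i+k)(j+k)]^{-1}[ijk(i+j+k)]^{-1/2}=2.211$. Its expansion reads
\begin{equation}
\epsilon^3N=\zeta(3)+\alpha_1x+\alpha_2x^2+[\zeta(2)+\alpha_1'x]\,\tilde\mu ,
\label{N}
\end{equation}
where
\begin{eqnarray}
\alpha_1&=&\frac{8}{\sqrt\pi}\int_0^\infty dw\,w^{1/2}DD'=12.355,\nonumber\\
\alpha_1'&=&\frac{1}{\sqrt\pi}\int_0^\infty dw\,w^{-3/2}D^2=16.430,\nonumber\\
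\alpha_2&=&\frac{4}{3\sqrt\pi}\int_0^\infty dw\,w^{-3/2}D^3+8W=38.109+17.689 .
\end{eqnarray}
All these integrals converge at the origin, where $D\simeq2\sqrt{\pi w}$.

Since $\epsilon^3N=\zeta(3)(T_c^0/T)^3$ and $x=x_0(T/T_c^0)^{1/2}$, the inversion of Eq.~(\ref{N}) gives
\begin{equation}
\frac{\delta T_c}{T_c^0}=c_1x_0+c_2x_0^2-\kappa\Big[1+\Big(\frac{\alpha_1'}{\zeta(2)}+\frac92c_1\Big)x_0\Big]\tilde\mu(T_c),
\label{inv}
\end{equation}
with
\begin{eqnarray}
\kappa&=&\frac{\zeta(2)}{3\zeta(3)}=0.45614,\qquad c_1=-\frac{\alpha_1}{3\zeta(3)}=-3.4260,\nonumber\\
c_2&=&\frac52c_1^2-\frac{\alpha_2}{3\zeta(3)}=13.87 .
\end{eqnarray}
Omitting $W$ would give $c_2=18.8$, the Hartree-Fock value of Ref.~\cite{CAS}. The corresponding constant in Eq.~(3.12) of Ref.~\cite{AT} is $21.4$. On expanding $D$ in its series, the two expressions agree except for a term $4\zeta(3/2)^2/3\zeta(3)=7.57$, which we do not find.

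Inserting Eq.~(\ref{mu2}) into Eq.~(\ref{inv}) we obtain, for arbitrary anisotropy,
\begin{equation}
\frac{\delta T_c}{T_c^0}=c_1x_0+\Big(c_2+16\pi\kappa\ln\frac1{\epsilon_0}\Big)x_0^2-\kappa\,\epsilon_0\,\Phi(s_0)+O(\epsilon_0^{3/2}),
\label{scal}
\end{equation}
where the error is estimated at fixed $s_0$ and
\begin{equation}
\Phi(s)=\frac{3\bar\omega}{2\omega}+4b\,s+\Phi_2\,s^2+O(s^3).
\label{Phi}
\end{equation}
The coefficients are the quadratures (\ref{b}) and (\ref{Phi2}). The term $c_1x_0$ and the value $\Phi(0)$ reproduce Eq.~(\ref{gps}).

For a spherical trap we can also keep the terms $x\epsilon$ and $x^2\sqrt\epsilon$. In evaluating $\tilde\mu(T_c)$ one uses $\epsilon=\epsilon_0(1-c_1x_0)$ and the fact that $x\sqrt\epsilon$ does not depend on $T$. The shift relative to the ideal gas with the same $N$ is then
\begin{eqnarray}
\frac{\delta T_c^{int}}{T_c^0}&=&x_0\,(-3.426+1.120\sqrt{\epsilon_0}+3.37\,\epsilon_0)\nonumber\\
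&&+\,x_0^2\,\Big(22.93\ln\frac1{\epsilon_0}-7.95+6.64\sqrt{\epsilon_0}\Big),
\end{eqnarray}
with errors $O(x\epsilon^{3/2})$, $O(x^2\epsilon)$ and $O(x^3/\sqrt\epsilon)$. In terms of the trap parameters our main result takes the form
\begin{eqnarray}
\frac{\delta T_c^{int}}{T_c^0}&\simeq&-\frac{a}{a_{HO}}\,\Big(1.3255\,N^{1/6}-0.447-1.39\,N^{-1/6}\Big)\nonumber\\
&&+\Big(\frac{a}{a_{HO}}\Big)^2N^{1/3}\Big(1.144\ln N-1.401+1.02\,N^{-1/6}\Big).
\label{final}
\end{eqnarray}

The second order term is positive and opposes the mean field shift. Its logarithm comes entirely from the collision diagram, and is cut off by the level spacing. The coefficient of $x_0^2$ is about $7.64\ln N-9.4$, so it stays finite as $a\to0$, whereas the one in Eq.~(\ref{at}) grows without bound. As an example, take $N=10^4$ and $a/a_{HO}=2\times10^{-3}$, for which $s_0=0.016$. The interaction term of Eq.~(\ref{gps}) gives $-1.23\%$ and Eq.~(\ref{at}) gives $-1.10\%$. Equation (\ref{final}) gives $-1.00\%$, of which $+0.08\%$ is the second order contribution.

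The form (\ref{scal}) persists at all orders in $s$. The region $t\sim1$ is described by a classical field theory in three dimensions \cite{BAY,AT}, whose only divergent self-energy subdiagrams are the tadpole and the collision diagram. Their local divergent parts are the terms $4\zeta(3/2)x$ and $16\pi x^2\ln\epsilon$ already extracted from $\mu$. By the power counting given above, what is left at order $k$ is $\epsilon s^k$ times a number depending only on the frequency ratios. If the criterion (\ref{crit}) tends to the thermodynamic transition for $s\to\infty$, as we expect but have not proved, the critical chemical potential of Ref.~\cite{AT} fixes the opposite limit of the same function,
\begin{equation}
\Phi(s)\to s^2\,(32\pi\ln s+387).
\label{wide}
\end{equation}
The dependence on $\ln\epsilon$ then cancels in Eq.~(\ref{scal}), and the $\ln x$ term of Eq.~(\ref{at}) is recovered.

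Let us finally specify the limits of these results. The coefficient of $s^2$ in Eq.~(\ref{wide}) equals the spherical value of $\Phi_2$ at $s\simeq0.03$. This suggests that Eq.~(\ref{final}) is quantitative for $s_0$ up to a few hundredths, that is for $N^{1/3}a/a_{HO}$ below about $0.1$. Most of the range explored in Ref.~\cite{CAM} lies beyond this value, so the quadratic coefficient fitted there should not be compared directly with ours. Moreover, the self-interaction $x\epsilon^{3/2}n^2$ of the ground state rounds the transition over a relative width of order $\epsilon\sqrt s$, which for small $s$ exceeds the second order shift. The condition (\ref{crit}) is nevertheless sharp, and can be tested against the counting statistics of a simulation or of an experiment. Another criterion based on the lowest modes would change the function $\Phi$, but not $c_1$, $c_2$ or the logarithm in Eq.~(\ref{scal}). Determining $\Phi$ between its two limits is a problem in classical field theory which remains open.

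\end{document}
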